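\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\overline{M}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Signatures and equivariant $\gamma$-positivity for moduli spaces of stable rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poincar\'e polynomial of $\M_{0,N}$ is $\gamma$-positive. For Losev--Manin spaces and for Chow rings of matroids, $\gamma$-positivity is known to hold at the level of representations. We show that this is false for $\M_{0,N}$. Our main result is that, for any $c$ and all large $N$, equivariant $\gamma$-positivity fails for every subgroup of $S_N$ of index at most $N^c$. For the stabilizer of one marked point it holds for $N\leq 8$ and fails for $N=9$. The proof rests on a closed formula for the equivariant signature of $\M_{0,N}$, which expresses the cohomology at $q=-1$ through the cohomology at $q=1$.
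\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M_{0,n+1}$ be the moduli space of stable rational curves with $n+1$ marked points. It is smooth and projective of dimension $d=n-2$, and its cohomology is spanned by algebraic classes \cite{Ke}. For a subgroup $G$ of $S_{n+1}$, Poincar\'e duality gives unique virtual representations $\Gamma_j$ of $G$ with
\begin{equation}\label{gamma}
\sum_{i=0}^d H^{2i}(\M_{0,n+1},\mathbb C)\,q^i=\sum_{0\leq j\leq d/2}\Gamma_j\,q^j(1+q)^{d-2j}.
\end{equation}
The cohomology is \emph{$\gamma$-positive for $G$} if all the $\Gamma_j$ are true representations. This property passes to subgroups.

Aluffi, Chen and Marcolli \cite{ACM} proved $\gamma$-positivity for the trivial group. Equivariant theorems are known for two close relatives of $\M_{0,n+1}$. One is the Losev--Manin space, or permutohedral variety, with its symmetric group action \cite{SW}. The other is the Chow ring of a matroid with its automorphism group, where the statement was conjectured by Angarone, Nathanson and Reiner \cite{ANR} and proved by Liao \cite{Li}. (See \cite{At} for a survey of such statements.) Liao's theorem concerns the maximal building set. The cohomology of $\M_{0,n+1}$ is the Chow ring of the braid matroid, with its action of $S_n$, for the minimal building set. This leaves the following problem.
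\begin{center}
{\it Is the cohomology of $\M_{0,n+1}$ $\gamma$-positive for $S_n$,\\ or at least after fixing a few more marked points?}
\end{center}
We have not seen it stated as a conjecture, and we know of no earlier answer. At least one point has to be fixed: for $S_5$ acting on $\M_{0,5}$, the multiplicity of the trivial character in $\Gamma_1$ is $-1$. For $S_n$ acting on $\M_{0,n+1}$, however, $\Gamma_1$ is always a true representation.

When $d$ is even, the last coefficient in \eqref{gamma} is obtained, up to the sign $(-1)^{d/2}$, by putting $q=-1$. By the Hodge index theorem this value is the equivariant signature. Our first result computes it. Let $p_1,p_2,\dots$ be the power sums and put
\begin{equation}\label{E}
E=1+p_1+\sum_{n\geq2}F_n(q),\qquad F_n(q)=\sum_i\ch H^{2i}(\M_{0,n+1})\,q^i,
\end{equation}
where $\ch$ is the Frobenius characteristic for $S_n$. Let $\widehat Z$ be obtained from $E$ by putting $q=1$ and replacing each $p_i$ by $p_{2i}$. Then (see Theorem \ref{sig})
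$$
E\big|_{q=-1}=p_1+\sqrt{p_1^2+\widehat Z}.
$$
Theorem \ref{odd} is the companion formula for odd $d$.

So the signature contains a copy of the total cohomology, and that copy shows no cancellation. Our second and main result says that this rules out $\gamma$-positivity for all large groups.

\begin{theorem}\label{main}
For every $c>0$ there is an $N_0$ with the following property. If $N\geq N_0$ and $G\subset S_N$ is a subgroup of index at most $N^c$, then the cohomology of $\M_{0,N}$ is not $\gamma$-positive for $G$.
\end{theorem}

In particular, fixing a bounded number of marked points does not help. Our third result shows that for $G=S_n$ the failure occurs already in the invariants.

\begin{theorem}\label{quot}
For all large $n$, the Poincar\'e polynomial of $\M_{0,n+1}/S_n$ is not $\gamma$-positive. For all large even $n$ its value at $q=-1$ is positive, so its last $\gamma$-coefficient is negative when moreover $4\mid n$.
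\end{theorem}

Lastly, we locate the first failure (see Proposition \ref{small}). The cohomology is $\gamma$-positive for $S_n$ when $n\leq7$, whereas the Poincar\'e polynomial of $\M_{0,9}/S_8$ is
$$
1+6q+19q^2+27q^3+19q^4+6q^5+q^6=(1+q)^6+4q^2(1+q)^2-q^3 .
$$

The idea behind both theorems is as follows. The modulus of a $\gamma$-positive polynomial decreases along the unit circle from $q=1$ to $q=-1$. We prove that the last $\gamma$-coefficient of the invariants is exponentially larger than their Poincar\'e polynomial at a fixed point of the circle near $-1$. Recursions for the Poincar\'e polynomial of $\M_{0,n+1}/S_n$, and asymptotics for its coefficients in fixed degree, are due to Choi, Kiem and Lee \cite{CKL}. Our asymptotic analysis follows the method of P\'olya and Otter for unlabelled trees, as presented in \cite{FS}.

We do not give a value for $N_0$, and we do not know whether $\gamma$-positivity for $S_n$ fails for every $n\geq8$. It would also be interesting to know whether it holds for groups of bounded order.

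\section{Preliminaries}

\subsection{Symmetric functions}

{\bf Exp and Log}
\medskip

\noindent We work in $\mathbb Q[q][[p_1,p_2,\dots]]$, graded by $\deg p_i=i$. Let $\psi_j$ be the continuous ring endomorphism with $\psi_j(p_i)=p_{ij}$ and $\psi_j(q)=q^j$. For $f$ with no term of degree $0$, put
$$
\Exp(f)=\exp\Big(\sum_{j\geq1}\frac{\psi_j(f)}{j}\Big)=\sum_{j\geq0}h_j[f],
$$
where $h_j[f]$ is the plethysm with the complete symmetric function. We write $\Log$ for the inverse of $\Exp$. Note that $\Exp(qf)=\sum_j q^jh_j[f]$.
\bigskip

\noindent{\bf Invariants}
\medskip

\noindent For a representation $V$ of $S_n$, the dimension of $V^{S_{n-k}}$ is the value of $\partial_{p_1}^k\ch V$ at $p_1=p_2=\dots=1$. Put
$$
P_{n,k}(q)=\sum_i\dim H^{2i}(\M_{0,n+1})^{S_{n-k}}\,q^i .
$$
Let $E(q,p,x)$ be the image of $E$ under $p_1\mapsto p$ and $p_j\mapsto x^j$ for $j\geq2$. For $n\geq\max(2,k)$ we get
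\begin{equation}\label{Pnk}
P_{n,k}(q)=[x^{n-k}]\ \partial_p^kE(q,p,x)\big|_{p=x}.
\end{equation}

\subsection{The $\gamma$-expansion on the unit circle}

\begin{lemma}\label{circle}
Let $P(q)=\sum_j\gamma_jq^j(1+q)^{d-2j}$ with all $\gamma_j\geq0$, and let $\epsilon\in\{0,1\}$ be the parity of $d$. Write $P^{(\epsilon)}$ for the $\epsilon$-th derivative. For $|q|=1$ we have
$$
|P(q)|\geq|1+q|^{\epsilon}\,|P^{(\epsilon)}(-1)|.
$$
\end{lemma}

\begin{proof}
On the unit circle $(1+q)^2=q\,|1+q|^2$, so $|P(q)|=\sum_j\gamma_j|1+q|^{d-2j}$. The last term of this sum is the right-hand side.
\end{proof}

If the cohomology is $\gamma$-positive for $G$, the lemma applies to the Poincar\'e polynomial of the invariants of any subgroup of $G$.

\subsection{The cohomology of $\M_{0,n+1}$}

Put $T=\Log E=\sum_{n\geq1}T_n$, with $T_n$ of degree $n$. The following is a form of Getzler's formula \cite{Ge}, \cite{GP}.

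\begin{theorem}[Getzler]
We have
\begin{equation}\label{getzler}
\Exp(qT)=q^2E+1-q^2-q(q-1)p_1 .
\end{equation}
\end{theorem}

We recall where it comes from. The equivariant Serre polynomials of the ordered configuration spaces of the affine line have generating series $\Exp(q\Log(1+p_1))$. Dividing by the affine group, the open moduli spaces $M_{0,j+1}$ with $j\geq2$ have generating series
$$
m=\frac{\Exp(q\Log(1+p_1))-1-qp_1}{q(q-1)}.
$$
Stratifying $\M_{0,n+1}$ by the component which carries the last marked point gives $E-1=p_1+m[E-1]$. This is \eqref{getzler}.

Expanding both exponentials in \eqref{getzler}, we obtain
\begin{equation}\label{tree}
T=p_1+\sum_{j\geq3}(q+q^2+\dots+q^{j-2})\,h_j[T].
\end{equation}
Call a rooted tree with labelled leaves \emph{weighted} if each internal vertex has a number $j\geq3$ of children and carries a weight in $\{1,\dots,j-2\}$. A single leaf is a weighted tree. By \eqref{tree}, $T_n$ is the characteristic of the permutation representation on weighted trees with leaves $1,\dots,n$, graded by total weight. Hence $F_n$ is that of the permutation representation on weighted forests. These forests index Yuzvinsky's basis \cite{Yu}.

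Replacing each weight $w$ by $j-1-w$ shows that $T_n(q)=q^{n-1}T_n(q^{-1})$. Therefore
\begin{equation}\label{parity}
T_n(-1)=0\qquad\text{for $n$ even.}
\end{equation}

\begin{lemma}\label{alt}
If $n-k\geq k+2$, then $A_{n-k}$ and $S_{n-k}$ have the same invariants in $H^*(\M_{0,n+1})$.
\end{lemma}

\begin{proof}
It is enough to show that every weighted forest is fixed by a transposition in $S_{n-k}$, for then the two groups have the same orbits. Suppose that some forest is not. Among the leaves $1,\dots,n-k$, at most one is then isolated, and at most one is a child of any given vertex. Delete these leaves. The remaining forest has $k$ leaves, and each of its internal vertices still has at least two children. So there are at most $k$ internal vertices, and $n-k\leq k+1$.
\end{proof}

\section{The cohomology at $q=-1$}

The specialization $q=-1$ commutes with $\psi_j$ for odd $j$, while for even $j$ it turns into the specialization $q=1$. We therefore treat odd and even $j$ separately. Letellier and Rodriguez-Villegas \cite{LR} make the same separation when they pass from general linear to unitary groups.

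Put
$$
Z=E|_{q=1},\qquad \widehat Z=\psi_2(Z),\qquad R=\sqrt{p_1^2+\widehat Z},\qquad T^-=T|_{q=-1},
$$
where the square root has constant term $1$. The series $R$ has only terms of even degree. By \eqref{parity}, $T^-$ has only terms of odd degree.

\subsection{Even dimension}

\begin{theorem}\label{sig}
At $q=-1$ we have $E=R+p_1$ and $\Exp(qT)=R-p_1$.
\end{theorem}

\begin{proof}
Write $E^*=\Exp(qT)$. Then
\begin{equation}\label{sum}
\log E+\log E^*=\sum_{j\geq1}\frac{1+q^j}{j}\,\psi_j(T).
\end{equation}
At $q=-1$ the terms with $j$ odd vanish. The term with $j=2i$ becomes $\frac1i\psi_{2i}(T|_{q=1})$, so the sum is $\log\widehat Z$. On the other hand, \eqref{getzler} gives $E^*=E-2p_1$ at $q=-1$. Thus $E(E-2p_1)=\widehat Z$, that is, $(E-p_1)^2=R^2$. Both $E-p_1$ and $R$ have constant term $1$, so they are equal.
\end{proof}

Since $R$ involves only $p_1$ and the even power sums, we obtain the following.

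\begin{corollary}
The equivariant signature of $\M_{0,n+1}$ vanishes at every element of $S_n$ which has a cycle of odd length greater than one.
\end{corollary}

\subsection{Odd dimension}

Let $D=q\,\partial_q$, and let $U$ be the part of odd degree of $(DE)|_{q=-1}$. Thus $U$ is the sum of the $-F_n'(-1)$ over odd $n\geq3$. Put
$$
L=\frac12\log\frac{R+p_1}{R-p_1},\qquad O=\sum_{j\geq3,\ j\text{ odd}}\Big(1-\frac1j\Big)\psi_j(T^-).
$$
Neither $\widehat Z$ nor $O$ involves $p_1$.

\begin{theorem}\label{odd}
We have
$$
U=\frac{p_1}{R}-\frac{p_1}{2}-\frac{\widehat Z\,(L+O)}{2R}.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{sig}, the series $2L$ is the value of $\log E-\log E^*$ at $q=-1$. Hence $L=\sum_{j\text{ odd}}\psi_j(T^-)/j$, and $L+O=\sum_{j\text{ odd}}\psi_j(T^-)$.

Apply $D$ to \eqref{sum}. Since $D\psi_j=j\psi_jD$, we get
$$
\frac{DE}{E}+\frac{DE^*}{E^*}=\sum_jq^j\psi_j(T)+\sum_j(1+q^j)\psi_j(DT).
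$$
Now put $q=-1$. The terms with $j$ even have even degree, so the part of odd degree on the right is $-(L+O)$. From \eqref{getzler} and Theorem \ref{sig} we find $DE^*=DE+2R-p_1-2$. The left-hand side is therefore
$$
\frac{2R\,DE+(2R-p_1-2)(R+p_1)}{\widehat Z},
$$
whose part of odd degree is $(2RU+p_1R-2p_1)/\widehat Z$. It remains to solve for $U$.
\end{proof}

\section{Growth of the invariants}

Let $t(q,z)$ and $Z(z)$ be the images of $T$ and $Z$ under $p_j\mapsto z^j$ for all $j\geq 1$. Write
$$
t(z)=t(1,z)=z+z^3+2z^4+4z^5+\cdots,\qquad\Sigma(z)=\sum_{i\geq1}t(z^i).
$$
The series $t(q,z)$ counts unlabelled weighted trees. In particular its coefficients are non-negative, and $|t(w,z)|\leq t(|z|)$ for $|w|=1$.

Let $\rho$ be the radius of convergence of $t(z)$. Clearly $\rho\leq1$. A weighted tree with $n$ leaves has fewer than $2n$ vertices, and each shape admits at most $4^n$ choices of weights, so $\rho>0$.

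For $|w|=1$ define $\eta_j=\eta_j(w,z,y)$ and $\Phi_w$ by
$$
\sum_{j\geq0}\eta_js^j=\exp\Big(sy+\sum_{i\geq2}\frac{s^i}{i}\,t(w^i,z^i)\Big),\qquad
\Phi_w(z,y)=z+\sum_{j\geq3}(w+\dots+w^{j-2})\,\eta_j .
$$
If $|z|<\sqrt\rho$, the first series converges for some $s>1$. So $\Phi_w$ is analytic for $|z|<\sqrt\rho$ and $y\in\mathbb C$. We have $\partial_y\eta_j=\eta_{j-1}$, and \eqref{tree} becomes
$$
t(w,z)=\Phi_w\big(z,t(w,z)\big).
$$

\subsection{The point $q=1$}

A \emph{$\Delta$-domain} at $\rho$ is a set $\{z:\ |z|<r,\ z\neq\rho,\ |\arg(z-\rho)|>\phi\}$ with $r>\rho$ and $0<\phi<\pi/2$.

\begin{proposition}\label{one}
(1) We have $\rho<1/2$, $\Sigma(\rho)=1$ and $Z(\rho)=2+\rho$.

(2) The function $Z$ continues analytically to a $\Delta$-domain at $\rho$. There, as $z\to\rho$,
$$
Z(z)=2+\rho-\kappa\sqrt{1-z/\rho}+O(|1-z/\rho|)\qquad\text{with }\kappa>0 .
$$

(3) For $|z|\leq\rho$ we have $|Z(z)|>\rho$. In particular $z+Z(z)\neq0$.
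\end{proposition}

\begin{proof}
Put $a(z)=\exp\big(\sum_{i\geq2}t(z^i)/i\big)$ and $b(z)=\sum_{i\geq2}t(z^i)$. Summing $\sum_j(j-2)\eta_j$ gives
$$
\Phi_1(z,y)=z+2+y+e^ya(z)\big(y+b(z)-2\big).
$$
At $y=t(z)$ we have $e^ya=Z$ and $y+b=\Sigma$, whence
\begin{equation}\label{char}
Z\,(2-\Sigma)=2+z,\qquad\partial_y\Phi_1=1+Z\,(\Sigma-1).
\end{equation}
For $0<z<\rho$ we have $t'=\partial_z\Phi_1+t'\,\partial_y\Phi_1$ with $t'>0$ and $\partial_z\Phi_1>0$. So $\partial_y\Phi_1<1$, which means $\Sigma(z)<1$. By monotone convergence $\Sigma(\rho)\leq1$. Since
$$
\Sigma(1/2)\geq t(1/2)+t(1/4)+t(1/8)\geq\tfrac34+\tfrac14+\tfrac18>1,
$$
we get $\rho<1/2$. If $\Sigma(\rho)<1$, the implicit function theorem would continue $t$ across $\rho$, contradicting Pringsheim's theorem. Together with \eqref{char} this proves (1).

The series $\Phi_1$ has non-negative coefficients, is not affine in $y$, and satisfies $\Phi_1(0,0)=\partial_y\Phi_1(0,0)=0$. The point $(\rho,t(\rho))$ lies inside its domain of convergence and solves $\Phi_1=y$, $\partial_y\Phi_1=1$. Also $t$ is aperiodic, as it contains $z$, $z^3$ and $z^4$. Under these hypotheses \cite[Theorem VII.3]{FS} says that $t$ continues to a $\Delta$-domain, where $t(z)=t(\rho)-\kappa'\sqrt{1-z/\rho}+O(|1-z/\rho|)$ with $\kappa'>0$. As $Z=e^ta$ and $a$ is analytic for $|z|<\sqrt\rho$, assertion (2) follows.

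Finally, $(1-z)Z(z)=\exp\big(\sum_{i\geq1}(t(z^i)-z^i)/i\big)$, and the exponent has non-negative coefficients. For $|z|\leq\rho$ this gives $|(1-z)Z(z)|\geq\big((1-\rho)Z(\rho)\big)^{-1}$, so
$$
|Z(z)|\geq\frac1{(1-\rho^2)(2+\rho)}.
$$
Since $\rho<1/2$ we have $\rho(1-\rho^2)(2+\rho)\leq\frac38\cdot\frac52<1$, which proves (3).
\end{proof}

\begin{lemma}\label{larger}
If $|w|=1$ and $w\neq1$, the radius of convergence of $t(w,z)$ is greater than $\rho$.
\end{lemma}

\begin{proof}
The series converges absolutely on $|z|\leq\rho$. Put $\bar\eta_j=\eta_j(1,\rho,t(\rho))>0$. For $|z|\leq\rho$ we have
$$
\big|\partial_y\Phi_w(z,t(w,z))\big|\leq\sum_{j\geq3}|w+\dots+w^{j-2}|\,\bar\eta_{j-1}<\sum_{j\geq3}(j-2)\,\bar\eta_{j-1}=1 .
$$
The strict inequality comes from $|w+w^2|<2$. The last sum is $\partial_y\Phi_1(\rho,t(\rho))$, which equals $1$ by Proposition \ref{one}. The implicit function theorem now continues $t(w,z)$ across every point of the circle $|z|=\rho$.
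\end{proof}

Let $K$ be the closed disc $|x|\leq\sqrt\rho$. By Proposition \ref{one}(3), the function
$$
R(x)=\sqrt{x^2+Z(x^2)}
$$
is continuous and non-zero on $K$, and analytic in its interior. The functions $R(x)\pm x$ do not vanish on $K$ either, because their product is $Z(x^2)$.

\subsection{Points near $q=-1$}

\begin{proposition}\label{near}
There is a $q_0\neq-1$ on the unit circle with the following property. For every $k\geq0$ there is an $r>\sqrt\rho$ such that $P_{n,k}(q_0)=O(r^{-n})$.
\end{proposition}

\begin{proof}
For $|q|=1$ put
$$
A=\exp\Big(\sum_{j\geq2}\frac{t(q^j,x^j)}{j}\Big),\qquad B=\exp\Big(\sum_{j\geq2}\frac{q^j\,t(q^j,x^j)}{j}\Big).
$$
These functions are jointly continuous for $|q|=1$ and $x\in K$, and analytic in $x$ in the interior of $K$. If $q^2\neq1$, they are analytic in $x$ on a disc larger than $K$. Indeed, the term $j=2$ is so by Lemma \ref{larger}, and the sum over $j\geq3$ converges for $|x|<\rho^{1/3}$.

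Let $y$ be the image of $T$ under $p_1\mapsto p$ and $p_j\mapsto x^j$ for $j\geq2$. Then $E(q,p,x)=Ae^y$, and \eqref{getzler} says that $y$ is a zero of
$$
\mathcal G(q,p,x,y)=Be^{qy}-q^2Ae^y-1+q^2+q(q-1)p .
$$
Take first $q=-1$ and $p=x\in K$. Then $AB=Z(x^2)$, so the continuous function $y_0(x)=\log\big((R(x)+x)/A\big)$, normalized by $y_0(0)=0$, is a zero of $\mathcal G$. It is a simple zero, since $\partial_y\mathcal G=-2R(x)\neq0$ there.

By compactness there is an $\varepsilon>0$ such that, for each $x\in K$, the point $y_0(x)$ is the only zero of $\mathcal G(-1,x,x,\cdot)$ in the disc $|y-y_0(x)|\leq\varepsilon$. Uniform continuity and Rouch\'e's theorem then give a $\delta\in(0,1)$ with the following property. If $|q|=1$, $|q+1|<\delta$, $x\in K$ and $|p-x|<\delta$, then $\mathcal G(q,p,x,\cdot)$ has exactly one zero $y(q,p,x)$ in that disc, and this zero is simple.

Fix such a $q=q_0\neq-1$. Then $\mathcal G$ is analytic in $x$ on a disc larger than $K$. By the implicit function theorem and the uniqueness above, $y(q_0,p,x)$ is analytic in $(p,x)$ near $(x_0,x_0)$ for every $x_0\in K$, boundary points included. We have $y(q_0,0,0)=0$ and $\partial_y\mathcal G(q_0,0,0,0)=q_0-q_0^2\neq0$, so the Taylor series of this function at the origin is the formal solution $y$.

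Consequently $\partial_p^kE(q_0,p,x)|_{p=x}$ is analytic in the interior of $K$ and continues across each boundary point. Its radius of convergence exceeds $\sqrt\rho$, and we conclude by \eqref{Pnk}.
\end{proof}

\subsection{The point $q=-1$}

\begin{proposition}\label{minus}
Let $\epsilon\in\{0,1\}$. There is an infinite set $I_\epsilon$ of non-negative integers, containing $0$, such that for $k\in I_\epsilon$ we have
$$
P_{n,k}^{(\epsilon)}(-1)\sim C_{\epsilon,k}\,n^{-3/2}\rho^{-n/2}\qquad(n\to\infty,\ n\equiv\epsilon\bmod2)
$$
with $C_{\epsilon,k}\neq0$. Moreover $C_{0,0}>0$.
\end{proposition}

\begin{proof}
Let $p,v,o$ be independent variables, and put
$$
\mathsf R=\sqrt{p^2+v},\qquad\mathsf L=\frac12\log\frac{\mathsf R+p}{\mathsf R-p},\qquad
f_0=\mathsf R,\qquad f_1=\frac p{\mathsf R}-\frac p2-\frac{v\,(\mathsf L+o)}{2\mathsf R}.
$$
The image of $O$ under $p_j\mapsto x^j$ is
$$
o(x)=\sum_{j\geq3,\ j\text{ odd}}\Big(1-\frac1j\Big)t(-1,x^j),
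$$
an odd function which is analytic for $|x|<\rho^{1/3}$. Recall that $\widehat Z$ and $O$ do not involve $p_1$. So Theorems \ref{sig} and \ref{odd} and Formula \eqref{Pnk} give, for large $n\equiv\epsilon\bmod2$,
$$
(-1)^\epsilon P^{(\epsilon)}_{n,k}(-1)=[x^{n-k}]\,W(x),\qquad W(x)=(\partial_p^kf_\epsilon)\big(x,Z(x^2),o(x)\big).
$$
The function $W$ has the parity of $k+\epsilon$. Since $R(x)$ and $R(x)\pm x$ do not vanish on $K$, Proposition \ref{one}(2) shows that $W$ is analytic wherever $x^2$ lies in a suitable $\Delta$-domain at $\rho$. As $x\to\sqrt\rho$ we have
$$
W(x)=W(\sqrt\rho)-\kappa\,g_\epsilon^{(k)}(\sqrt\rho)\,\sqrt{1-x^2/\rho}+O(|1-x^2/\rho|),
$$
where
$$
g_\epsilon(p)=(\partial_vf_\epsilon)\big(p,\,2+\rho,\,o(\sqrt\rho)\big).
$$
The expansion at $-\sqrt\rho$ follows by parity, and the two contributions add up when $n\equiv\epsilon\bmod 2$. By the transfer theorem for finitely many singularities \cite[Theorem VI.5]{FS}, the stated asymptotic formula holds whenever $g_\epsilon^{(k)}(\sqrt\rho)\neq0$. In that case $(-1)^\epsilon C_{\epsilon,k}$ has the sign of $g_\epsilon^{(k)}(\sqrt\rho)$. We let $I_\epsilon$ be the set of these $k$.

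Using $\partial_v\mathsf R=1/(2\mathsf R)$ and $\partial_v\mathsf L=-p/(2v\mathsf R)$, we compute
$$
\partial_vf_0=\frac1{2\mathsf R},\qquad
\partial_vf_1=\frac{p\,(\mathsf R-2)-(\mathsf L+o)(2\mathsf R^2-v)}{4\mathsf R^3}.
$$
Thus $g_0(\sqrt\rho)>0$. We claim that $g_1(\sqrt\rho)<0$. At this point $\mathsf R^2=2+2\rho<4$, $\mathsf L>0$ and $2\mathsf R^2>v$, so it suffices to check that $o(\sqrt\rho)>0$. The series $t(z)-z$ starts in degree $3$ and $t(\rho)\leq1$. Hence for $0<z\leq\rho^{3/2}$ we have
$$
|t(-1,z)-z|\leq t(z)-z\leq(z/\rho)^3\big(t(\rho)-\rho\big)<z .
$$
So $t(-1,z)>0$ for these $z$, and every term of $o(\sqrt\rho)$ is positive. This proves the claim, and $0\in I_0\cap I_1$.

Finally, $g_0$ and $g_1$ are real analytic on $\mathbb R$, are not identically zero, and tend to $0$ as $p\to+\infty$. They are therefore not polynomials, so infinitely many of their derivatives at $\sqrt\rho$ are non-zero.
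\end{proof}

\section{Proof of Theorems \ref{main} and \ref{quot}}

\begin{proposition}\label{fail}
Let $\epsilon\in\{0,1\}$ and $k\in I_\epsilon$. For all large $n\equiv\epsilon\bmod2$, the polynomial $P_{n,k}$ is not $\gamma$-positive.
\end{proposition}

\begin{proof}
The degree $d=n-2$ has parity $\epsilon$. If $P_{n,k}$ is $\gamma$-positive, Lemma \ref{circle} gives
$$
|P_{n,k}(q_0)|\geq|1+q_0|^\epsilon\,\big|P_{n,k}^{(\epsilon)}(-1)\big|.
$$
By Proposition \ref{near}, the left-hand side is $O(r^{-n})$ with $r>\sqrt\rho$. By Proposition \ref{minus}, the right-hand side is asymptotic to a positive multiple of $n^{-3/2}\rho^{-n/2}$. So the inequality holds for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
The Poincar\'e polynomial of $\M_{0,n+1}/S_n$ is $P_{n,0}$, so the first assertion is Proposition \ref{fail} with $k=0$. The second follows from $C_{0,0}>0$, because for even $n$ the last $\gamma$-coefficient is $(-1)^{n/2-1}P_{n,0}(-1)$.
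\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $m>c$. By \cite[Theorem 5.2A]{DM}, if $N$ is large then any subgroup of $A_N$ of index less than $\binom Nm$ contains the pointwise stabilizer in $A_N$ of a set of fewer than $m$ points. For large $N$ this applies to $G\cap A_N$, whose index in $A_N$ is at most $N^c$.

Choose $k_0\in I_0$ and $k_1\in I_1$, both at least $m$. Write $N=n+1$, let $\epsilon$ be the parity of $n$, and put $k=k_\epsilon$. After relabelling the marked points, $G$ contains $A_{n-k}$. For large $n$, Lemma \ref{alt} shows that the invariants of $A_{n-k}$ have Poincar\'e polynomial $P_{n,k}$, and Proposition \ref{fail} shows that this polynomial is not $\gamma$-positive. Hence the cohomology is not $\gamma$-positive for $G$. The bound on $N$ depends only on $c$, $m$, $k_0$ and $k_1$.
\end{proof}

\section{Examples}

We now take $G=S_n$ and identify representations with their characteristics. Counting unlabelled weighted forests gives the following values.
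$$
\begin{array}{c|l|l}
n&P_{n,0}(q)&(\gamma_0,\gamma_1,\dots)\\ \hline
3&1+q&(1)\\
4&1+2q+q^2&(1,0)\\
5&1+3q+3q^2+q^3&(1,0)\\
6&1+4q+7q^2+4q^3+q^4&(1,0,1)\\
7&1+5q+12q^2+12q^3+5q^4+q^5&(1,0,2)\\
8&1+6q+19q^2+27q^3+19q^4+6q^5+q^6&(1,0,4,-1)
\end{array}
$$
By Theorem \ref{sig}, the value $P_{2m,0}(-1)$ is the coefficient of $z^m$ in $\sqrt{z+Z(z)}$. We have
\begin{align*}
Z(z)&=1+z+z^2+2z^3+4z^4+8z^5+17z^6+36z^7+79z^8+\cdots,\\
\sqrt{z+Z(z)}&=1+z+z^3+z^4+3z^5+5z^6+12z^7+24z^8+\cdots .
\end{align*}
The coefficients of $z^2$, $z^3$ and $z^4$ in the second line agree with the table.

\begin{proposition}\label{small}
The cohomology of $\M_{0,n+1}$ is $\gamma$-positive for $S_n$ if $n\leq7$. It is not if $n=8$, $12$ or $16$.
\end{proposition}

\begin{proof}
For $n=8,12,16$, the multiplicity of the trivial character in the last $\Gamma_j$ is $-1,-5,-24$ respectively, by the expansion above.

For every $n$ we have $\Gamma_0=h_n$. The forests of weight one give $H^2=\sum_{a=3}^nh_ah_{n-a}$, so
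$$
\Gamma_1=\sum_{a=3}^n(h_ah_{n-a}-h_n)
$$
is a true representation. This settles $n\leq5$. A forest of weight two has either one internal vertex, or two nested ones, or two unrelated ones. For $n=6$ this gives
$$
H^4=h_6+h_{51}+2h_{42}+h_{33}+h_{321}+h_2[h_3].
$$
Using $h_2[h_3]=s_6+s_{42}$, we find
$$
\Gamma_2=H^4-2H^2+2h_6=s_6+2s_{42}+s_{411}+s_{321}.
$$
For $n=7$ it gives
$$
H^4=h_7+h_{61}+2h_{52}+4h_{43}+h_{421}+h_{331}+h_{322}+h_1h_2[h_3],
$$
and $\Gamma_2=H^4-3H^2+5h_7$ equals
$$
2h_7+(h_{322}-h_{43})+(h_{331}-h_{43})+(h_1h_2[h_3]-h_{52})+(h_{421}+h_7-2h_{61}).
$$
Each bracket is Schur positive by Pieri's rule.
\end{proof}

\end{document}
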